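\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bm}{\mathbf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\disc}{\mathsf{disc}}
\newcommand{\herdisc}{\mathsf{herdisc}}
\newcommand{\detlb}{\mathsf{detLB}}
\newcommand{\hvdisc}{\mathsf{hervecdisc}}
\newcommand{\hpvdisc}{\mathsf{herpvdisc}}

\allowdisplaybreaks

\title{The Optimal Relation Between Hereditary Discrepancy,\\ Vector Discrepancy and Determinant Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{titlepage}
\maketitle

\begin{abstract}
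Jiang and Reis [SOSA, 2022] showed that the hereditary discrepancy of an $m\times n$ matrix is at most $O(\sqrt{\log(m)\log(n)})$ times its determinant lower bound. Li and Nikolov [SIAM J. Discrete Math., 2024] showed that this is tight for $n\le m\le 2^{n^{1-\varepsilon}}$, but not for all $m$. We determine the largest possible ratio, up to constants, for every $m$ and $n$. For $n\le m\le 2^n$ it is
\[
\Theta\Big(\sqrt{\log(m)\cdot\log(2n/\log m)}\Big).
\]
This is a special case of a bound that also takes the size of the entries into account. That bound is optimal for all values of its three parameters, contains Spencer's theorem, is new already for square matrices, and is achieved by a deterministic algorithm. We also find the optimal three-parameter bound for set systems.

All of these bounds remain optimal when the determinant lower bound is replaced by hereditary vector discrepancy. In particular, there are $n$ sets on $n$ points with hereditary vector discrepancy at most $2$ and discrepancy $\Omega(\log n)$. Thus Bansal's inequality [FOCS, 2010] is tight, which answers a question of Li and Nikolov. Finally, we prove the conjecture of Jiang and Reis that the determinant lower bound and hereditary partial vector discrepancy agree up to constants.
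\end{abstract}
\thispagestyle{empty}
\end{titlepage}

\section{Introduction}

Let $A\in\R^{m\times n}$. Write $A_{I,S}$ for its submatrix with rows $I$ and columns $S$, and $A_S:=A_{[m],S}$. The {\em discrepancy} and the {\em hereditary discrepancy} of $A$ are
\[
\disc(A):=\min_{\bm{x}\in\{-1,+1\}^n}\|A\bm{x}\|_\infty,
\qquad
\herdisc(A):=\max_{S\subseteq[n]}\disc(A_S).
\]
We identify a set system with its incidence matrix. Throughout the paper $r:=\min(m,n)$, and $\log$ is the logarithm to base $2$.

Lov\'asz, Spencer and Vesztergombi~\cite{lsv86} proved that $\herdisc(A)$ is at least half of the {\em determinant lower bound}
\[
\detlb(A):=\max_{k\ge1}\ \max_{|I|=|S|=k}|\det(A_{I,S})|^{1/k}.
\]
How large can the ratio $\herdisc(A)/\detlb(A)$ be? It can be $\Omega(\log n)$ with polynomially many rows~\cite{p10,nnn12}. Matou\v{s}ek~\cite{m13} bounded it by $O(\log(mn)\sqrt{\log n})$, and Jiang and Reis~\cite{jr22} improved this to $O(\sqrt{\log(m)\log(n)})$ with a randomized algorithm. Li and Nikolov~\cite{ln24} matched the latter bound for $n\le m\le2^{n^{1-\varepsilon}}$ and any fixed $\varepsilon>0$. They also proved an upper bound of $O(\sqrt n)$, so the bound of~\cite{jr22} is not the answer for all $m$. That bound is also too large for square matrices whose determinants are large compared with their entries. For a Hadamard matrix it gives $O(\sqrt n\log n)$, whereas Spencer's theorem~\cite{s85} gives $O(\sqrt n)$.

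Our main theorem removes both losses. By Hadamard's inequality, every $A\in[-1,1]^{m\times n}$ has $\detlb(A)\le\sqrt r$. For a real number $d\in[1,r]$, define
\begin{equation}\label{eq:Gamma}
\Gamma(m,n,d):=\sqrt{d\cdot\ell\cdot\log\frac{2r}{\max(d,\ell)}},
\qquad\text{where }\ \ell:=\min\Big(r,\ \log\frac{2m}{d}\Big).
\end{equation}

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm that, given $A\in[-1,1]^{m\times n}$ and $d\in[1,r]$ with $\detlb(A)\le\sqrt d$, finds $\bm{x}\in\{-1,+1\}^n$ with $\|A\bm{x}\|_\infty\le O(\Gamma(m,n,d))$.
\end{theorem}

Taking $d=n\le m$ recovers Spencer's bound $O(\sqrt{n\log(2m/n)})$. Taking $d=1$ and rescaling gives a bound for arbitrary matrices.

\begin{corollary}\label{cor:ratio}
Let $A\in\R^{m\times n}$ and $\ell=\min(r,\log(2m))$. Then
\[
\herdisc(A)\le O\Big(\sqrt{\ell\cdot\log(2r/\ell)}\Big)\cdot\detlb(A),
\]
and a coloring of $A$ meeting this bound can be found in deterministic polynomial time.
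\end{corollary}

A set system with small determinants has few distinct sets, and this leads to a different formula. Let
\[
\Lambda(m,n,d):=\min\bigg(\sqrt{d\cdot\log\frac{2m}{d}\cdot\log\frac{2r}{d}},\ \ d\cdot\log\frac{2r}{d}\bigg).
\]

\begin{corollary}\label{cor:sets}
If $A\in\{0,1\}^{m\times n}$, $d\in[1,r]$ and $\detlb(A)\le\sqrt d$, then $\herdisc(A)\le O(\Lambda(m,n,d))$.
\end{corollary}

For example, when $m=2^{n/\log n}$, both~\cite{jr22} and~\cite{ln24} bound the ratio by $O(\sqrt n)$, while Corollary~\ref{cor:ratio} gives $O(\sqrt{n\log\log n/\log n})$. When $m=n$, Theorem~\ref{thm:main} gives $O(\sqrt d\log(2n/d))$ in place of the bound $O(\min(\sqrt d\log n,\sqrt n))$ from~\cite{jr22,s85}. When $m\ge n$ and both $d$ and $\log m$ are at most $n^{1-\varepsilon}$, the bound in Theorem~\ref{thm:main} has the same order as that of~\cite{jr22}. As we show next, none of the three bounds can be improved for any choice of the parameters.

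\paragraph{Tightness and vector discrepancy.}
The {\em hereditary vector discrepancy} $\hvdisc(A)$ is the least $\lambda$ such that for every $S\subseteq[n]$ there are Euclidean unit vectors $(\bm{v}_j)_{j\in S}$ with
\begin{equation}\label{eq:vec}
\Big\|\sum_{j\in S}a_{ij}\bm{v}_j\Big\|_2\le\lambda\qquad\forall i\in[m].
\end{equation}
Our examples keep this quantity small, along with the determinants.

\begin{theorem}\label{thm:lower}
For all $m,n\ge1$ and $d\in[1,r]$, the following hold.
\begin{enumerate}
\item[(a)] There is $A\in\{0,1\}^{m\times n}$ with $\hvdisc(A)\le2\sqrt d$, $\detlb(A)\le16e\sqrt d$ and $\disc(A)\ge\Omega(\Lambda(m,n,d))$.
\item[(b)] There is $A\in[0,1]^{m\times n}$ with $\hvdisc(A)\le\sqrt d$, $\detlb(A)\le\sqrt d$ and $\disc(A)\ge\Omega(\Gamma(m,n,d))$.
\item[(c)] With $\ell=\min(r,\log(2m))$, there is a nonzero $A\in\{0,1\}^{m\times n}$ with
\[
\disc(A)\ge\Omega\Big(\sqrt{\ell\cdot\log(2r/\ell)}\Big)\cdot\max\big(\detlb(A),\hvdisc(A)\big).
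\]
\end{enumerate}
\end{theorem}

For $\detlb$ alone, part (c) can also be obtained by choosing new parameters in the Kronecker product construction of~\cite{ln24}. The statements about vector discrepancy need a different example, because the Haar matrix used there has vector discrepancy $\Omega(\sqrt{\log n})$.

Bansal's algorithm~\cite{b10} shows that $\herdisc(A)\le O(\log(2mn))\cdot\hvdisc(A)$, and Li and Nikolov~\cite{ln24} left open whether this is tight. One might hope to reduce the factor to $O(\sqrt{\log m})$. Since $\hvdisc(A)\le O(\sqrt{\log n})\cdot\detlb(A)$ by~\cite{m13}, this would strengthen the theorem of Jiang and Reis. Theorem~\ref{thm:lower}(a) with $m=n$ and $d=1$ rules this out: the factor $\log n$ is necessary.

\paragraph{Partial vector discrepancy.}
Jiang and Reis introduced the {\em hereditary partial vector discrepancy} $\hpvdisc(A)$. It is defined like $\hvdisc(A)$, except that the vectors in~\eqref{eq:vec} need only satisfy $\|\bm{v}_j\|_2\le1$ and $\sum_{j\in S}\|\bm{v}_j\|_2^2\ge|S|/2$. They proved $\hpvdisc(A)\le O(\detlb(A))$ and conjectured the converse~\cite[Conjecture 2.4]{jr22}. We confirm their conjecture.

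\begin{theorem}\label{thm:conj}
Every $A\in\R^{m\times n}$ satisfies $\detlb(A)\le8e\cdot\hpvdisc(A)$. Consequently, $\detlb(A)=\Theta(\hpvdisc(A))$.
\end{theorem}

As $\hpvdisc(A)\le\hvdisc(A)$, our upper bounds also hold with $\hvdisc$ in place of $\detlb$. By Theorem~\ref{thm:lower}, they are optimal in that form too.

\paragraph{Unions of set systems.}
Let $\mathcal F=\mathcal F_1\cup\dots\cup\mathcal F_t$ consist of $m$ subsets of $[n]$, and suppose that $\herdisc(\mathcal F_i)\le D$ for all $i$, where $D\ge1$. Lemma 4 of~\cite{m13} gives $\detlb(\mathcal F)\le\sqrt{et}\cdot\max_i\detlb(\mathcal F_i)\le2D\sqrt{et}$. So Corollary~\ref{cor:sets} applies with $d=\min(r,4etD^2)$, and for $t\le r$ it yields
\[
\herdisc(\mathcal F)\le O\Big(\sqrt{t\log(2m/t)\log(2r/t)}\Big)\cdot D.
\]
This refines the factor $O(\sqrt{t\log(m)\log(n)})$ of~\cite{jr22}. We do not know whether it is optimal for general $t$.

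\paragraph{Overview of the proofs.}
For Theorem~\ref{thm:main} we move a point through the cube until it reaches a vertex. Small determinants guarantee that, for any weights on the rows, every large subspace contains a direction in which the weighted rows change little. This is the Cauchy--Binet argument of~\cite{m13,jr22}, in the eigenvalue form used by Larsen~\cite{l19}. We use two kinds of weights. Exponential weights with the heaviest rows frozen, as in Levy, Ramadas and Rothvoss~\cite{lrr17}, take us in a single run down to $\max(d,\ell)$ fractional coordinates. From there on, the cost of halving their number decays geometrically. When $\ell\ge d$, we obtain this decay by taking the weights from the John ellipsoid, which removes the dependence on $m$.

The example behind Theorem~\ref{thm:lower} records the parity of the depth of the lowest common ancestor of two leaves of a tree. With signs, an odd number of columns cannot be split evenly between two subtrees, and the errors accumulate along a root-to-leaf path. Unit vectors in the plane face no such obstruction. Parity plays a similar role for three permutations~\cite{nnn12,f21}, and following a path down a tree is how the Haar matrix is analyzed in~\cite{k23,ln24}. We amplify the example by sampling signed concatenations of its rows, a variant of the Kronecker products in~\cite{ln24}.

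Theorem~\ref{thm:conj} follows from restricted invertibility, which Nikolov and Talwar~\cite{nt15} used earlier to bound hereditary discrepancy from below.

\paragraph{Notations and preliminaries.}
The rows of $A$ are $\bm{a}_1,\dots,\bm{a}_m$. For $S\subseteq[n]$, we view $\R^S$ as the space of vectors in $\R^n$ supported on $S$. All implied constants are absolute. Running times are in the real-number model, and we treat exponentials and eigenvectors of symmetric matrices as computable in polynomial time. Besides the Sauer--Shelah lemma and L\'evy's maximal inequality, we use the following two results.

\begin{theorem}[Approximate John ellipsoid~\cite{kw60,k96}]\label{thm:john}
Given $\bm{b}_1,\dots,\bm{b}_m\in\R^k$, one can compute in deterministic polynomial time a probability vector $\bm{w}\in\R^m$ such that
\[
\max_{i\in[m]}\langle\bm{b}_i,\bm{z}\rangle^2\le2k\sum_{i=1}^mw_i\langle\bm{b}_i,\bm{z}\rangle^2\qquad\forall\bm{z}\in\R^k.
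\]
\end{theorem}

\begin{theorem}[Restricted invertibility~\cite{ss12}]\label{thm:ri}
Let $T\in\R^{k\times k}$ be nonzero and let $0<\varepsilon<1$. There is $S\subseteq[k]$ with $|S|\ge\lfloor\varepsilon^2\|T\|_F^2/\|T\|_{\mathrm{op}}^2\rfloor$ such that
\[
\|T\bm{z}\|_2^2\ge(1-\varepsilon)^2\,\frac{\|T\|_F^2}{k}\,\|\bm{z}\|_2^2\qquad\forall\bm{z}\in\R^S.
\]
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}

In Sections~\ref{subsec:alg} and~\ref{subsec:step} we fix $A\in[-1,1]^{m\times n}$ and $d\in[1,r]$ with $\detlb(A)\le\sqrt d$.

\subsection{The Algorithm}\label{subsec:alg}

Call coordinate $j$ of a point $\bm{y}\in[-1,1]^n$ {\em alive} if $|y_j|<1$, and let $S(\bm{y})$ be the set of alive coordinates. We measure progress by
\[
u(\bm{y}):=n-\|\bm{y}\|_2^2,\qquad\text{which satisfies }\ 0\le u(\bm{y})\le|S(\bm{y})|.
\]
A step of length $\delta$ orthogonal to $\bm{y}$ decreases $u$ by exactly $\delta^2$. The directions of our steps come from the next lemma, which is proved in Section~\ref{subsec:step}.

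\begin{lemma}\label{lem:step}
Let $\bm{w}\in\R^m$ be a probability vector, let $S\subseteq[n]$ have size $k\ge1$, and let $V\subseteq\R^S$ be a subspace of dimension at least $k/2$. Then some unit vector $\bm{z}\in V$ satisfies
\[
\sum_{i=1}^mw_i\langle\bm{a}_i,\bm{z}\rangle^2\le\frac{30\min(d,k)}{k}.
\]
\end{lemma}

The algorithm combines two walks. The first reduces the number of alive coordinates by any prescribed factor.

\begin{lemma}\label{lem:walk}
Let $8\le k_0\le k_1\le r$ be real numbers, and let $\bm{x}\in[-1,1]^n$ have $|S(\bm{x})|\le k_1$. In polynomial time one can find $\bm{y}\in[-1,1]^n$ with $|S(\bm{y})|\le k_0$ and
\[
\|A(\bm{y}-\bm{x})\|_\infty\le O\bigg(\sqrt{\min(d,k_1)\cdot\log\frac{2m}{k_0}\cdot\log\frac{2k_1}{k_0}}\bigg).
\]
\end{lemma}

The walk is Algorithm~\ref{alg:walk}, where we put $\bm{a}_{m+i}:=-\bm{a}_i$ for $i\in[m]$.

\begin{algorithm}[htp!]
\caption{$\textsc{WeightedWalk}(A,d,\bm{x},k_1,k_0)$}\label{alg:walk}
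\begin{algorithmic}[1]
\State $d_1\leftarrow\min(d,k_1)$, \ $L\leftarrow1+\ln(k_1/k_0)$, \ $\eta\leftarrow\sqrt{\ln(8em/k_0)/(d_1L)}$, \ $\bm{y}\leftarrow\bm{x}$
\While{$|S(\bm{y})|>k_0$}
\State $W_i\leftarrow\exp(\eta\langle\bm{a}_i,\bm{y}-\bm{x}\rangle)$ for $i\in[2m]$
\State $I\leftarrow$ the indices of the $\lfloor k_0/4\rfloor$ largest weights $W_i$ \Comment{These rows are frozen}
\State $V\leftarrow\{\bm{z}\in\R^{S(\bm{y})}:\ \bm{z}\perp\bm{y},\ \ \bm{z}\perp\sum_iW_i\bm{a}_i,\ \ \bm{z}\perp\bm{a}_i\ \forall i\in I\}$
\State $\bm{z}\leftarrow$ a unit vector in $V$ minimizing $\sum_iW_i\langle\bm{a}_i,\bm{z}\rangle^2$
\State $\delta\leftarrow$ the largest number in $[0,1/(\eta\sqrt n)]$ with $\bm{y}+\delta\bm{z}\in[-1,1]^n$
\State $\bm{y}\leftarrow\bm{y}+\delta\bm{z}$
\EndWhile
\State \textbf{Return} $\bm{y}$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:walk}]
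Consider an iteration with $k>k_0$ alive coordinates. The codimension of $V$ in $\R^{S(\bm{y})}$ is at most $2+k_0/4\le k/2$, so $\bm{z}$ is well defined. The iteration either reduces $|S(\bm{y})|$ or decreases $u$ by $1/(\eta^2n)$. Hence there are at most $n+\eta^2n^2\le n+n^2\ln(em)$ iterations.

Let $\Phi:=\sum_{i=1}^{2m}W_i$. Lemma~\ref{lem:step}, with $w_i=(W_i+W_{m+i})/\Phi$, shows that $\sum_iW_i\langle\bm{a}_i,\bm{z}\rangle^2\le30d_1\Phi/k$. We have $|\eta\delta\langle\bm{a}_i,\bm{z}\rangle|\le1$ because $\|\bm{a}_i\|_2\le\sqrt n$. Using $e^s\le1+s+s^2$ for $|s|\le1$, and $\sum_iW_i\langle\bm{a}_i,\bm{z}\rangle=0$, we see that the iteration multiplies $\Phi$ by at most $\exp(30\eta^2d_1\delta^2/k)$.

If $u$ is the value of $u(\bm{y})$ before the step, then $k\ge\max(u,k_0)$, and therefore
\[
\frac{\delta^2}{k}\le\int_{u-\delta^2}^{u}\frac{ds}{\max(s,k_0)}.
\]
The intervals of integration for different iterations lie in $[0,k_1]$ and do not overlap. So the sum of $\delta^2/k$ over all iterations is at most $1+\ln(k_1/k_0)=L$, and at all times
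\[
\Phi\le\Phi^*:=2m\exp(30\eta^2d_1L).
\]

We claim that $W_i\le4e\Phi^*/k_0$ for all $i$ at all times. This holds initially, as $k_0\le m$. In any iteration, the weights indexed by $I$ do not change. Every other weight is at most $\Phi/(|I|+1)\le4\Phi^*/k_0$ before the step, and it grows by a factor of at most $e$. This proves the claim. Taking logarithms, for every $i\in[2m]$ we get
\[
\langle\bm{a}_i,\bm{y}-\bm{x}\rangle\le\frac{\ln(8em/k_0)}{\eta}+30\eta d_1L=31\sqrt{d_1L\ln(8em/k_0)}.\qedhere
\]
\end{proof}

The second walk only halves the number of alive coordinates, but its cost does not depend on $m$. It is a version of Larsen's $\ell_2$ partial coloring~\cite{l19}, run with the weights of Theorem~\ref{thm:john}.

\begin{lemma}\label{lem:john}
Let $\bm{x}\in[-1,1]^n$ have $|S(\bm{x})|=k\ge8$. In polynomial time one can find $\bm{y}\in[-1,1]^n$ with $|S(\bm{y})|\le k/2$ and $\|A(\bm{y}-\bm{x})\|_\infty\le\sqrt{120\,dk}$.
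\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:john} to the rows of $A_{S(\bm{x})}$, and let $G:=\sum_{i=1}^mw_i\bm{a}_i\bm{a}_i^\top$. Then
\begin{equation}\label{eq:john}
\|A\bm{z}\|_\infty^2\le2k\cdot\bm{z}^\top G\bm{z}\qquad\forall\bm{z}\in\R^{S(\bm{x})}.
\end{equation}
Start from $\bm{y}=\bm{x}$ and repeat the following while $|S(\bm{y})|>k/2$. The vectors in $\R^{S(\bm{y})}$ orthogonal to both $\bm{y}$ and $G(\bm{y}-\bm{x})$ form a subspace of dimension at least $|S(\bm{y})|-2\ge|S(\bm{y})|/2$. Let $\bm{z}$ be a unit vector in it that minimizes $\bm{z}^\top G\bm{z}$, and move $\bm{y}$ along $\bm{z}$ until one more coordinate reaches $\pm1$.

By Lemma~\ref{lem:step}, a step of length $\delta$ increases $(\bm{y}-\bm{x})^\top G(\bm{y}-\bm{x})$ by $\delta^2\bm{z}^\top G\bm{z}\le60d\delta^2/k$. The squared step lengths sum to at most $u(\bm{x})\le k$. So at the end $(\bm{y}-\bm{x})^\top G(\bm{y}-\bm{x})\le60d$, and the lemma follows from~\eqref{eq:john}.
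\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\ell$ and $\Gamma=\Gamma(m,n,d)$ be as in~\eqref{eq:Gamma}, and note that $\Gamma\ge\sqrt{d\ell}\ge1$. The {\em cost} of moving from $\bm{x}$ to $\bm{y}$ is $\|A(\bm{y}-\bm{x})\|_\infty$. Starting from $\bm{0}$, we will reach a point with at most $16$ alive coordinates at total cost $O(\Gamma)$. Rounding these coordinates costs at most $16$ more.

While more than $r$ coordinates are alive, their columns are linearly dependent, and we move in the kernel of these columns until a coordinate reaches $\pm1$. This leaves at most $r$ alive coordinates at no cost. We may therefore assume $r>16$. Let $\kappa:=\max(8,d,\ell)\le r$.

Next we reduce the number of alive coordinates to at most $\kappa$. If $\ell=r$, there is nothing to do. Otherwise $\ell=\log(2m/d)\ge\log(2m/\kappa)$, and Lemma~\ref{lem:walk} with $(k_1,k_0)=(r,\kappa)$ does this at cost $O(\sqrt{d\ell\log(2r/\kappa)})\le O(\Gamma)$.

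Suppose now that $\ell\ge d$, so that $\kappa\le8\ell$. We apply Lemma~\ref{lem:john} repeatedly until fewer than $8$ coordinates are alive. The cost is at most $\sum_{i\ge0}\sqrt{120\,d\kappa2^{-i}}=O(\sqrt{d\ell})$.

Suppose instead that $\ell<d$, so that $\ell=\log(2m/d)$ and $d\le\kappa\le8d$. We apply Lemma~\ref{lem:walk} with $(k_1,k_0)=(\kappa2^{-i},\kappa2^{-i-1})$ for $i=0,1,\dots$, as long as $k_0\ge8$. Fewer than $16$ coordinates remain alive, and the cost is
\[
O\Big(\sum_{i\ge0}\sqrt{\kappa2^{-i}(\ell+i+1)}\Big)=O(\sqrt{d\ell}).\qedhere
\]
\end{proof}

\subsection{Bounding the Cost of a Step}\label{subsec:step}

The argument below is a weighted form of Larsen's eigenvalue bound~\cite{l19}, with the weights treated as in~\cite{m13,jr22}.

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Let $G:=A_S^\top\mathrm{diag}(\bm{w})A_S$, with eigenvalues $\lambda_1\ge\dots\ge\lambda_k\ge0$, and let $j:=\dim V\ge k/2$. By the Courant--Fischer theorem, some unit vector $\bm{z}\in V$ has $\bm{z}^\top G\bm{z}\le\lambda_j$. Since $j\lambda_j\le\tr(G)\le k$, we have $\lambda_j\le2$. It remains to show that $\lambda_j\le30d/k$.

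The $j$-th elementary symmetric polynomial of the eigenvalues is at least $\lambda_j^j$, and it equals the sum of the $j\times j$ principal minors of $G$. By the Cauchy--Binet formula,
\[
\lambda_j^j\le\sum_{\substack{T\subseteq S\\|T|=j}}\ \sum_{\substack{I\subseteq[m]\\|I|=j}}\det(A_{I,T})^2\prod_{i\in I}w_i
\le\binom kj\,d^j\,\frac{(\sum_iw_i)^j}{j!}\le\Big(\frac{e^2kd}{j^2}\Big)^j.
\]
Hence $\lambda_j\le4e^2d/k\le30d/k$.
\end{proof}

\subsection{Deriving the Corollaries}

Replacing columns by zeros does not increase $\detlb$. So the bound of Theorem~\ref{thm:main} also holds for $\herdisc(A)$.

\begin{proof}[Proof of Corollary~\ref{cor:ratio}]
Assume $A\ne0$ and let $\mu:=\max_{i,j}|a_{ij}|$, so that $\mu\le\detlb(A)\le\mu\sqrt r$. For any $\Delta\ge\detlb(A)$, Theorem~\ref{thm:main} applies to $A/\Delta$ with $d=1$. This proves the inequality.

To find a coloring, run the algorithm for each $\Delta=2^i\mu$ with $0\le i\le\lceil\log r\rceil$, and keep the best result. One of these values lies between $\detlb(A)$ and $2\,\detlb(A)$. All runs take polynomial time, since the bounds on the number of steps did not use the hypothesis on determinants.
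\end{proof}

The link between determinants and VC dimension in the next proof was also used in~\cite{ln24}.

\begin{proof}[Proof of Corollary~\ref{cor:sets}]
The first bound in $\Lambda$ holds because
\begin{equation}\label{eq:first}
\Gamma(m,n,d)\le\sqrt{d\log(2m/d)\log(2r/d)}.
\end{equation}

For the second bound, suppose that the rows of $A$ shatter a set of $\nu\ge1$ columns. Let $s$ be a power of two with $(\nu+1)/2<s\le\nu+1$. Take an $s\times s$ Hadamard matrix whose first row and column are all ones. Subtract the first row from the others, delete the first row and column, and divide by $-2$. The result is a $0/1$ matrix of order $s-1$ whose determinant has absolute value $s^{s/2}/2^{s-1}$. By shattering, it is a submatrix of $A$ up to the order of the rows. Thus $\sqrt d\ge\sqrt s/2$, and $\nu\le8d$.

Let $m'$ be the number of distinct rows of $A$. They remain distinct on any $r$ columns that span the column space. The Sauer--Shelah lemma~\cite{s72,sh72} now gives
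\[
m'\le\sum_{i\le8d}\binom ri\le\Big(\frac rd\Big)^{8d}\Big(1+\frac dr\Big)^r\le\Big(\frac{2r}{d}\Big)^{8d}.
\]
Delete repeated rows until $m'':=\max(m',r)$ rows remain. This changes neither $r$ nor $\herdisc(A)$, and $\log(2m''/d)\le O(d\log(2r/d))$. Applying Theorem~\ref{thm:main} and~\eqref{eq:first} with $m''$ in place of $m$ gives $\herdisc(A)\le O(d\log(2r/d))$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}

\subsection{Separating Discrepancy from Vector Discrepancy}

Fix $k\ge1$ and consider the complete binary tree of depth $2k$, with the root at depth $0$. Let $p\wedge q$ be the lowest common ancestor of the leaves $p$ and $q$, so that $p\wedge p=p$. Define a $4^k\times4^k$ matrix $C$, with rows and columns indexed by the leaves, by
\[
C_{pq}:=\mathrm{depth}(p\wedge q)\bmod2\ \in\{0,1\}.
\]
For a set $S$ of leaves and a node $v$, let $S_v$ be the set of elements of $S$ in the subtree of $v$.

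We first show that every set of columns of $C$ has a good vector coloring. Two dimensions suffice, so we use complex numbers.

\begin{lemma}\label{lem:vec}
$\hvdisc(C)\le2$.
\end{lemma}

\begin{proof}
Fix a set $S$ of leaves. The case $|S|\le1$ is trivial. The case $|S|\ge2$ follows from the next claim, with $v$ the root, $\beta$ the parity of the depth, and $P=Q=0$.

\medskip\noindent{\em Claim.} Let $\beta$ be any labeling of the nodes by $0$ and $1$, let $v$ be a node with $|S_v|\ge2$, and let $P,Q\in\mathbb C$ satisfy $|P|,|Q|\le1$. Then there are complex numbers $(\zeta_q)_{q\in S_v}$ of modulus one such that
\[
\sum_{q\in S_v}\zeta_q=Q-P
\qquad\text{and}\qquad
\Big|P+\sum_{q\in S_v}\beta(p\wedge q)\,\zeta_q\Big|\le2\quad\text{for every leaf $p$ under $v$.}
\]

We use induction on the height of $v$. The claim is vacuous when $v$ is a leaf. If $(\zeta_q)$ is a solution for $(1-\beta,Q,P)$, then $(-\zeta_q)$ is a solution for $(\beta,P,Q)$, because $\sum_q\zeta_q=P-Q$ implies
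\[
Q+\sum_q(1-\beta(p\wedge q))\,\zeta_q=P-\sum_q\beta(p\wedge q)\,\zeta_q.
\]
So we may assume that $\beta(v)=0$. Let $v'$ and $v''$ be the children of $v$, with $|S_{v'}|\ge|S_{v''}|$. For a leaf $p$ under one child, only elements of $S$ under that same child contribute to the second sum. If this child has at most one element of $S$, the required inequality holds automatically. There are four cases.
\begin{itemize}
\item If $|S_{v''}|=0$, apply the induction hypothesis to $v'$ with $(P,Q)$.
\item If $|S_{v'}|=|S_{v''}|=1$, write $Q-P$ as a sum of two complex numbers of modulus one. This is possible because $|Q-P|\le2$.
\item If $|S_{v'}|\ge2$ and $S_{v''}=\{q\}$, let $\zeta_q=Q/|Q|$, or $\zeta_q=1$ if $Q=0$. Then $|Q-\zeta_q|\le1$, and we apply the induction hypothesis to $v'$ with $(P,Q-\zeta_q)$.
\item If $|S_{v''}|\ge2$, apply the induction hypothesis to each child with $(P,(P+Q)/2)$.
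\end{itemize}
In each case the numbers $\zeta_q$ sum to $Q-P$, which proves the claim.
\end{proof}

Only the second case needs more than one dimension. The next lemma shows that this makes a large difference. Let $R_s$ denote a sum of $s$ independent uniform signs, with $R_0=0$.

\begin{lemma}\label{lem:tree}
There is a set $S$ of leaves such that $M:=C_S$ has the following property. For every $\bm{x}\in\{-1,+1\}^S$ and every even convex function $\varphi:\R\to\R$, a uniformly random leaf $p$ satisfies
\[
\E\,\varphi\big((M\bm{x})_p\big)\ge\E\,\varphi(R_k/4).
\]
In particular, $\disc(M)\ge k/4$.
\end{lemma}

\begin{proof}
Mark the nodes as odd or even, from the top down. The root is odd, an odd node has one odd and one even child, and an even node has two odd children. Let $S$ be the set of odd leaves. By induction from the leaves, $|S_v|$ is odd exactly when $v$ is marked odd.

Fix $\bm{x}$ and let $y(v):=\sum_{q\in S_v}x_q$. For an internal node $v$ with left child $v'$ and right child $v''$, let $g(v):=y(v')-y(v'')$. If $v$ is odd, then $g(v)$ is an odd integer.

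Let $v_0,\dots,v_{2k}=p$ be the path from the root to $p$. Put $\varepsilon_j=1$ if $v_j$ is a left child, and $\varepsilon_j=-1$ otherwise. These are independent uniform signs. The definitions of $C$ and $g$ give
\[
(M\bm{x})_p=\sum_{j=1}^{2k}(-1)^{j-1}y(v_j)
\qquad\text{and}\qquad
y(v_j)=\frac{y(v_{j-1})+\varepsilon_j\,g(v_{j-1})}{2}.
\]
Unrolling the recursion, we find that $(M\bm{x})_p=Z_{2k}$, where $Z_0$ does not depend on $p$ and
\[
Z_i:=Z_{i-1}+\varepsilon_ic_i,\qquad c_i:=(-1)^{i-1}\,\frac{g(v_{i-1})}{2}\sum_{j=0}^{2k-i}\Big(-\frac12\Big)^j.
\]
The coefficient $c_i$ is determined by $\varepsilon_1,\dots,\varepsilon_{i-1}$. The last sum lies in $[1/2,1]$, so $|c_i|\ge1/4$ whenever $v_{i-1}$ is odd.

Let $\varphi_s(z):=\E\,\varphi(z+R_s/4)$, which is even and convex. Let $s_i:=\max(0,k-o_i)$, where $o_i$ is the number of odd nodes among $v_0,\dots,v_{i-1}$. Then $s_0=k$. No two consecutive nodes on the path are even, so $s_{2k}=0$. Since $s_i$ is determined by $\varepsilon_1,\dots,\varepsilon_{i-1}$,
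\[
\E[\varphi_{s_i}(Z_i)\mid\varepsilon_1,\dots,\varepsilon_{i-1}]
=\frac{\varphi_{s_i}(Z_{i-1}+c_i)+\varphi_{s_i}(Z_{i-1}-c_i)}{2}
\ge\varphi_{s_{i-1}}(Z_{i-1}).
\]
To see the inequality, note that the middle expression is nondecreasing in $|c_i|$ by convexity. If $s_i=s_{i-1}$, we replace $|c_i|$ by $0$. If $s_i=s_{i-1}-1$, then $v_{i-1}$ is odd and we replace $|c_i|$ by $1/4$.

It follows that $\E\,\varphi(Z_{2k})\ge\varphi_k(Z_0)\ge\varphi_k(0)$, as required. Taking $\varphi(z)=z^{2h}$ and letting $h\to\infty$ gives $\|M\bm{x}\|_\infty\ge k/4$.
\end{proof}

\subsection{Amplifying the Gap}

We now combine $N$ copies of $M$. A further parameter $h$ controls the number of rows.

\begin{lemma}\label{lem:amp}
Let $N,k,h$ be positive integers with $h\le Nk$. There is a $0/1$ matrix $A$ with at most $8\cdot4^h\cdot16^kN$ rows and at most $4^kN$ columns such that
\[
\hvdisc(A)\le2\sqrt N\qquad\text{and}\qquad\disc(A)\ge\sqrt{Nkh}/64.
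\]
\end{lemma}

\begin{proof}
Let $M$ be the matrix of Lemma~\ref{lem:tree}, with rows $M_p$. Consider the random row
\[
\bm{b}:=(\sigma_1M_{p_1},\dots,\sigma_NM_{p_N}),
\]
where the signs $\sigma_i$ and the leaves $p_i$ are uniform and independent. Let $t:=\sqrt{Nkh}/32$ and $\delta:=4^{-(h+k+1)}$. We will show that every coloring $\bm{x}=(\bm{x}^1,\dots,\bm{x}^N)$ satisfies
\begin{equation}\label{eq:tail}
\p\big[|\langle\bm{b},\bm{x}\rangle|\ge t\big]>\delta.
\end{equation}

Write $Y:=\langle\bm{b},\bm{x}\rangle=X_1+\dots+X_N$, where the variables $X_i:=\sigma_i(M\bm{x}^i)_{p_i}$ are independent and symmetric. For any convex $\varphi$, Lemma~\ref{lem:tree} applied to the even part of $\varphi$ gives $\E\,\varphi(X_i)\ge\E\,\varphi(R_k/4)$. Replacing the $X_i$ one at a time by independent copies of $R_k/4$, we obtain
\begin{equation}\label{eq:moment}
\E\,Y^{2h}\ge16^{-h}\,\E\,R_{Nk}^{2h}\ge16^{-h}\binom{Nk}{h}\frac{(2h)!}{2^h}\ge\Big(\frac{Nkh}{8e^2}\Big)^h\ge(4t)^{2h}.
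\end{equation}
The second inequality keeps only the terms of the expansion in which $h$ distinct signs appear twice each. The third uses $\binom{Nk}{h}\ge(Nk/h)^h$ and $(2h)!\ge(2h/e)^{2h}$.

Suppose that~\eqref{eq:tail} fails. We derive a contradiction by the stopping argument of Hoffmann-J{\o}rgensen~\cite{hj74}. First, $|X_i|<t$ always holds. Otherwise $\p[|X_i|\ge t]\ge4^{-k}$, and the symmetry of $Y-X_i$ would give $\p[|Y|\ge t]\ge4^{-k}/2>\delta$. Second, L\'evy's inequality for independent symmetric variables, applied in the order $X_i,\dots,X_N,X_1,\dots,X_{i-1}$, gives
\[
\p\Big[\max_{j\ge i}|X_i+\dots+X_j|\ge t\Big]\le2\,\p[|Y|\ge t]\le2\delta\qquad\forall i\in[N].
\]
Cut $X_1,\dots,X_N$ into consecutive blocks, closing a block as soon as its sum has absolute value at least $t$. Let $J$ be the number of closed blocks. By independence, $\p[J\ge j]\le(2\delta)^j$. Every block, including a final unclosed one, has a sum of absolute value less than $2t$. Hence $|Y|\le2t(J+1)\le2t\cdot2^J$, and
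\[
\E\,Y^{2h}\le(2t)^{2h}\sum_{j\ge0}(4^h\cdot2\delta)^j\le2\,(2t)^{2h}<(4t)^{2h}.
\]
This contradicts~\eqref{eq:moment} and proves~\eqref{eq:tail}.

Now sample $4^kN/\delta$ independent copies of $\bm{b}$. For a fixed coloring, the probability that all of them have $|\langle\bm{b},\bm{x}\rangle|<t$ is at most $\exp(-4^kN)$. There are at most $2^{4^kN}$ colorings. So we can fix a sample in which every coloring has $|\langle\bm{b},\bm{x}\rangle|\ge t$ for some sampled $\bm{b}$.

Let the rows of $A$ be the positive parts and the negative parts of the sampled rows. Then $A$ is a $0/1$ matrix with $8\cdot4^h\cdot16^kN$ rows, and $\disc(A)\ge t/2$. Each row of $A$ consists of $N$ pieces, and each piece is zero or a row of $M$. Given a set of columns, color the columns in each piece by Lemma~\ref{lem:vec}, using $N$ mutually orthogonal planes. Every row sum then has norm at most $2\sqrt N$.
\end{proof}

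\subsection{Choosing the Parameters}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(a) By Theorem~\ref{thm:conj}, which is proved independently in Section~\ref{sec:conj}, the bound on $\detlb(A)$ follows from the bound on $\hvdisc(A)$. We may also pad a matrix with zero rows and columns.

Suppose first that $d\ge1024$. Let $a:=\log(2m/d)$ and $b:=\log(2r/d)$, so that $a\ge b\ge1$. Apply Lemma~\ref{lem:amp} with
\[
N=\lfloor d/1024\rfloor,\qquad k=\lceil b/8\rceil,\qquad h=\min(\lceil a/4\rceil,Nk).
\]
The number of rows is at most $512\cdot2^{(a+b)/2}N\le1024\,mN/d\le m$. The number of columns is at most $4\cdot2^{b/4}N\le8rN/d\le n$. The hereditary vector discrepancy is at most $2\sqrt N\le2\sqrt d$, and the discrepancy is at least
\[
\sqrt{Nkh}/64\ge\Omega\big(\min(\sqrt{dab},\,db)\big)=\Omega(\Lambda(m,n,d)).
\]

If $d<1024\le r$, use the matrix constructed for $d=1024$. It has $N=1$, so its hereditary vector discrepancy is at most $2$, and $\Lambda(m,n,d)\le11\,\Lambda(m,n,1024)$. If $r<1024$, then $\Lambda(m,n,d)\le2r=O(1)$, and a $0/1$ matrix with a single nonzero entry suffices.

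\medskip
(b) Let $\ell$ be as in~\eqref{eq:Gamma}, and let $K:=\max(d,\ell)\in[1,r]$. We have $\log(2m/K)\ge\ell/4$. This is clear if $K=d$, and if $K=\ell$ it follows from $\log(2m/\ell)\ge\ell-\log\ell\ge\ell/4$. Since also $K\log(2r/K)\ge\ell$, we get
\[
\Lambda(m,n,K)\ge\tfrac12\sqrt{K\ell\log(2r/K)}=\tfrac12\sqrt{K/d}\cdot\Gamma(m,n,d).
\]
Let $A_0$ be the matrix from part (a), with $K$ in place of $d$. Then $A:=\frac{1}{16e}\sqrt{d/K}\cdot A_0$ has the required properties.

\medskip
(c) The inequality is invariant under scaling, and $\Gamma(m,n,1)=\sqrt{\ell\log(2r/\ell)}$. So the $0/1$ matrix $A_0$ from part (b), with $d=1$, satisfies it.
\end{proof}

\section{Proof of Theorem~\ref{thm:conj}}\label{sec:conj}

A submatrix with a large determinant may still have small singular values, which a vector coloring could exploit. We avoid them by passing to a well-conditioned set of columns.

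\begin{proof}[Proof of Theorem~\ref{thm:conj}]
Assume $D:=\detlb(A)>0$. Let $B$ be a $k\times k$ submatrix with $|\det(B)|=D^k$, and let $\sigma_1\ge\dots\ge\sigma_k$ be its singular values. Some $j\in[k]$ satisfies
\begin{equation}\label{eq:sing}
\sigma_j\ge\frac{Dk}{ej},
\end{equation}
since otherwise $\prod_j\sigma_j<D^kk^k/(e^kk!)\le D^k$. Let $\Pi$ be the orthogonal projection onto the span of the top $j$ right singular vectors of $B$. Then $\|B\bm{z}\|_2\ge\sigma_j\|\Pi\bm{z}\|_2$ for all $\bm{z}$.

There is a set $S$ of at least $j/8$ columns of $B$ such that $\|\Pi\bm{z}\|_2^2\ge\frac{j}{4k}\|\bm{z}\|_2^2$ for all $\bm{z}\in\R^S$. For $j\ge4$, this is Theorem~\ref{thm:ri} with $T=\Pi$ and $\varepsilon=1/2$, as $\lfloor j/4\rfloor\ge j/8$. For $j\le3$, take $S=\{q\}$ for an index $q$ with $\Pi_{qq}\ge\tr(\Pi)/k=j/k$. Thus
\begin{equation}\label{eq:cond}
\|B\bm{z}\|_2^2\ge\frac{\sigma_j^2\,j}{4k}\,\|\bm{z}\|_2^2\qquad\forall\bm{z}\in\R^S.
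\end{equation}

Let $\lambda:=\hpvdisc(A)$, and let $(\bm{v}_q)_{q\in S}$ be vectors witnessing this bound for the set $S$. Apply~\eqref{eq:cond} to each coordinate of these vectors and sum. This gives
\[
k\lambda^2\ge\sum_{i=1}^k\Big\|\sum_{q\in S}B_{iq}\bm{v}_q\Big\|_2^2
\ge\frac{\sigma_j^2\,j}{4k}\sum_{q\in S}\|\bm{v}_q\|_2^2
\ge\frac{\sigma_j^2\,j^2}{64k}.
\]
By~\eqref{eq:sing}, we conclude that $\lambda\ge\sigma_jj/(8k)\ge D/(8e)$. The reverse inequality $\hpvdisc(A)\le O(\detlb(A))$ is Lemma 2.3 of~\cite{jr22}.
\end{proof}

\end{document}
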